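\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Foliations with leaves of unbounded degree]{Volumes and automorphisms of foliations with leaves of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove lower bounds for the canonical volume of an algebraically integrable foliation of general type which do not depend on the volume of its leaves. They hold in every dimension and rank when the general leaf is a Fano manifold of Picard number one with a boundary of arbitrary degree, a Galois cover of such a manifold, or a submanifold of an Albanese variety of bounded dimension. We also obtain Hurwitz bounds which are linear in the volume, with no perturbation by the canonical divisor of the ambient variety.
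\end{abstract}

\keywords{Algebraically integrable foliations, Volume, Weak positivity, Differential invariants}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In each dimension, the volume of a variety of general type is bounded away from zero, and it bounds the order of the birational automorphism group linearly \cite{HMX13}. Spicer and Svaldi \cite{SS23} proved both statements for a foliated surface $(X,\cF)$, after replacing $K_{\cF}$ with $K_{\cF}+\epsilon K_X$. They expect the first to hold for $K_{\cF}$ itself, for rank one foliations in every dimension, and they ask for an automorphism bound in terms of $\vol(K_{\cF})$ alone. The volume question was also raised by Hacon and Langer \cite{HL21} and, in arbitrary rank, by Cascini \cite{Cas21}.

The classical approach is not available, because no fixed multiple of $K_{\cF}$ defines a birational map \cite{Lu25}. For algebraically integrable foliations, Han, Jiao, Li and Liu \cite{HJLL} obtained a bound in all dimensions which depends on the volume of the general leaf. On surfaces there are bounds in terms of small plurigenera \cite{GHL26,Xu26}, and Xu \cite{Xu26} proved a Hurwitz bound when the quotient foliation has Kodaira dimension $0$ or $1$. The work closest to ours is that of L\"u and Zhang \cite{LZ26}. They proved the sharp bound $\vol(K_{\cF})\geq 1/15$ for foliated surfaces of general type with hyperelliptic leaves of any genus.

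We remove the dependence on the volume of the leaves for three unbounded classes of leaves, in every dimension and rank. In this introduction $\cF$ is induced by a fibration $f\colon X\to B$, with $\dim X=n$, and $(W,D)$ is the general fibre of $(X,\Delta)$. We bound the \emph{modular degree} $\nu(\cF,\Delta)$, which counts the isomorphisms from one general fibre to all general fibres, see Definition~\ref{def_variation}. It is at least the order of $\Bir(X,\cF,\Delta)$.

\subsection{Fano leaves with a boundary of arbitrary degree}

\begin{theorem}[= Theorem~\ref{thm_fano}]\label{thm_intro_fano}
Fix $n$, a real number $\epsilon>0$ and a DCC set $I\subset(0,1]\cap\bQ$. There is a constant $C=C(n,\epsilon,I)$ with the following property.

Suppose that $(\cF,\Delta)$ is log canonical with coefficients in $I$, and that $K_{\cF}+\Delta$ is big. Suppose that $W$ is an $\epsilon$-lc Fano variety and that $D\sim_{\bQ}-\alpha K_W$ for some $\alpha\in\bQ$. Then
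\[
\#\Bir(X,\cF,\Delta)\leq\nu(\cF,\Delta)\leq C\cdot\vol(K_{\cF}+\Delta).
\]
In particular, $\vol(K_{\cF}+\Delta)\geq 1/C$.
\end{theorem}

The condition on $D$ is automatic when $W$ is smooth of Picard number one. There is no bound on $\alpha$, on the Cartier index of $K_{\cF}+\Delta$, or on the multiplicities of the special fibres. For example, one explicit constant serves all families of log canonical pairs $(\bP^r,D)$ with $D$ a reduced hypersurface of any degree at least $r+2$.

\subsection{Foliations without boundary}

\begin{theorem}[= Theorem~\ref{thm_covers}]\label{thm_intro_covers}
There is a constant $C=C(n)$ with the following property.

Suppose that $\cF$ is canonical and $K_{\cF}$ is big. Let $h\colon X\dashrightarrow Z$ be a dominant map over $B$ which restricts on the general fibre to a finite Galois cover of a Fano manifold of Picard number one. Then
\[
\vol(K_{\cF})\geq \frac{\deg h}{C}
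\qquad\text{and}\qquad
\#G\leq C\cdot\vol(K_{\cF}),
\]
where $G\subset\Bir(X,\cF)$ is the subgroup of maps which descend to $Z$.
\end{theorem}

For hyperelliptic leaves $G=\Bir(X,\cF)$. Both questions of \cite{SS23} therefore have a positive answer for such foliations in every dimension.

\begin{theorem}[= Theorem~\ref{thm_abelian}]\label{thm_intro_abelian}
Suppose that $\cF$ is log canonical, that $K_{\cF}$ is big, and that $W$ is smooth and is embedded by its Albanese map. Let $q=h^0(W,\Omega^1_W)$. Then
\[
\#\Bir(X,\cF)\leq\nu(\cF)\leq C(n,q)\cdot\vol(K_{\cF})
\]
for an explicit constant $C(n,q)$.
\end{theorem}

If the leaves are smooth ample divisors in abelian varieties of dimension at least three, then $q\leq n+1$. The constant then depends only on $n$, whatever the type of the polarization.

\subsection{Method and scope}

The idea of using differential invariants of the leaves is due to L\"u and Zhang \cite{LZ26}. They apply Olver's signature map \cite{Olv99}, which is built from three explicit covariants of a binary form. Our argument needs no covariants. We differentiate on the bundle of frames of a weakly positive sheaf of bounded rank, a space familiar from the ampleness criteria of Koll\'ar \cite{Kol90} and Viehweg \cite{Vie95}. For Theorem~\ref{thm_intro_fano} the sheaf is a direct image attached to $K_{\cF}+c\Delta$, where $c$ is of order $1/\alpha$. Although $c$ may be arbitrarily small, one logarithmic derivative recovers all of $D$.

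We do not settle the general questions of \cite{SS23,HL21,Cas21}, even for surfaces. We do not prove the descending chain condition, and our constants are far from sharp. The following is a natural next case.

\begin{problem}
Does a bound depending only on $n$ hold when the leaves are smooth hypersurfaces of arbitrary degree in projective space?
\end{problem}

\section{Preliminaries}

We work over $\bC$.

\subsection{Fibred pairs}

A {\bf fibred pair} $f\colon(X,\Delta)\to B$ consists of a surjective morphism with connected fibres between normal projective varieties, of relative dimension $r\geq1$, and an effective $\bQ$-divisor $\Delta$ whose components dominate $B$. We write $\cF$ for the induced foliation and $n=\dim X$, and we require $K_{\cF}+\Delta$ to be $\bQ$-Cartier. The fibre over $t$ is $(W_t,D_t)$, and $(W,D)$ denotes a general fibre. A prime divisor is $\cF$-invariant exactly when it is vertical, that is, when it does not dominate $B$.

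The group $\Bir(X,\cF,\Delta)$ consists of the birational self-maps which preserve $\cF$ and restrict to isomorphisms of pairs between general fibres. If $\Delta=0$ and $W$ is canonical with $K_W$ ample, it is the full group $\Bir(X,\cF)$.

\subsection{Foliation singularities}

As in \cite{SS23}, the pair $(\cF,\Delta)$ is {\bf canonical} if all its discrepancies are nonnegative. It is {\bf log canonical} if invariant divisors have discrepancy at least $0$ and the others have discrepancy at least $-1$. In these cases $(W,D)$ is canonical, respectively log canonical.

We use the foliated Riemann--Hurwitz formula \cite[Lemma 3.4]{Dru21}. If $\pi\colon X'\to X$ is finite and $\cF'=\pi^{-1}\cF$, then
\begin{equation}\label{eq_RH}
K_{\cF'}=\pi^*K_{\cF}+\sum_E(e_E-1)E,
\end{equation}
where $E$ runs over the non-invariant prime divisors and $e_E$ is the ramification index.

\subsection{Variation}

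Suppose that $(W,D)$ is log canonical and $K_W+D$ is ample. Over a small dense open set $B^\circ\subset B$, the isomorphisms $(W_{t_1},D_{t_1})\to(W_{t_2},D_{t_2})$ form a scheme of finite type
\[
(p_1,p_2)\colon\mathcal I\to B^\circ\times B^\circ.
\]
This morphism has finite fibres, because such pairs have finite automorphism groups, see \cite{KP17}.

\begin{defn}\label{def_variation}
A fibred pair has {\bf maximal variation} if $(W,D)$ is log canonical, $K_W+D$ is ample, and $p_1$ has finite fibres after shrinking $B^\circ$. Its {\bf modular degree} $\nu(\cF,\Delta)$ is then the number of points in a general fibre of $p_1$.
\end{defn}

Finitely many distinct birational maps remain distinct on a general fibre. Hence
\begin{equation}\label{eq_bir}
1\leq\#\Bir(X,\cF,\Delta)\leq\nu(\cF,\Delta).
\end{equation}

\begin{lemma}\label{lem_variation}
If $(\cF,\Delta)$ is log canonical, $K_{\cF}+\Delta$ is big and $K_W+D$ is ample, then the fibred pair has maximal variation.
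\end{lemma}

\begin{proof}
Suppose not. By symmetry, some component of $\mathcal I$ of dimension greater than $\dim B$ dominates $B$ through $p_2$. This component is covered by curves contracted by $p_1$, and $p_2$ does not contract these curves. Take a general subfamily of them of dimension $\dim B-1$. We obtain a fibration in curves $B_1\to B_0$ between smooth projective varieties, a generically finite surjection $B_1\to B$ and a rational map $B_0\dashrightarrow B^\circ$. The two resulting pull-backs of the family to $B_1$ are isomorphic over the generic point.

Let $X_0\to B_0$ be a normal projective model of the pull-back to $B_0$. Let $X_1$ be the normalization of the main component of $X_0\times_{B_0}B_1$, with its horizontal boundary $\Delta_1$ and the foliation $\cF_1$ induced by $X_1\to B_1$. Let $\Sigma$ be a general fibre of $X_1\to X_0$. Near $\Sigma$ the sheaf $T_{\cF_1}$ is pulled back from $X_0$, and $\Sigma$ misses $\Delta_1$. Thus $(K_{\cF_1}+\Delta_1)\cdot\Sigma=0$.

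The generically finite map $\pi\colon X_1\dashrightarrow X$ is defined along $\Sigma$, as its indeterminacy locus has codimension at least two. The divisor $K_{\cF_1}+\Delta_1-\pi^*(K_{\cF}+\Delta)$ is vertical over $B_1$. By \eqref{eq_RH}, each of its coefficients is a positive multiple of the discrepancy of an invariant divisor over $X$, so it is effective. Hence $(K_{\cF}+\Delta)\cdot\pi_*\Sigma\leq0$. The curves $\pi(\Sigma)$ pass through general points of $X$, and this contradicts bigness.
\end{proof}

\subsection{Base change}

\begin{lemma}\label{lem_base_change}
Let $(X,\Delta)\to B$ be a fibred pair and $\Theta$ a vertical $\bQ$-divisor. There is a generically finite surjection $B'\to B$, of some degree $e$, with $B'$ smooth and projective, for which the following holds. Let $\pi\colon X'\to X$ be the normalization of $X$ in $\bC(X)\otimes_{\bC(B)}\bC(B')$.
\begin{enumerate}
\item The induced map $f'\colon X'\dashrightarrow B'$ is a smooth morphism on an open set $U$ whose complement has codimension at least two. A general fibre of $U\to B'$ is the smooth locus of the corresponding $W_t$.
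\item The divisor $\pi^*\Theta$ is integral, and $\pi^*K_{\cF}|_U\sim K_{U/B'}$.
\item If $W$ is smooth, the pulled back family is smooth outside a simple normal crossing divisor of $B'$, with unipotent local monodromies on $H^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_s$ be the vertical prime divisors which appear in $\Theta$ or along which $f$ is not generically smooth. The valuation $\mathrm{ord}_{E_i}$ restricts to $e_i\,\mathrm{ord}_{P_i}$ on $\bC(B)$, for some divisor $P_i$ over $B$. Choose a resolution $B_1\to B$ on which all the $P_i$ are components of a simple normal crossing divisor $P$. If $W$ is smooth, we also require the family to be smooth outside $P$.

Choose $k$ with $k\Theta$ integral. Take a Kawamata covering $B'\to B_1$ \cite{Kaw81} whose ramification indices along $P$ are divisible by every $ke_i$. If they are sufficiently divisible, then (3) holds.

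By Abhyankar's lemma, a divisor of $X'$ over $E_i$ has ramification index one over a divisor of $B'$, and ramification index divisible by $k$ over $E_i$. So $f'$ is smooth at its generic point, and $\pi^*\Theta$ is integral. Along every other prime divisor $f$ is generically smooth, and this persists after base change. This gives (1), with $U$ the locus where $f'$ is a smooth morphism. Since $\pi$ is unramified along horizontal divisors, the rest of (2) follows from \eqref{eq_RH}.
\end{proof}

We will have no control over $e$. It cancels from all our estimates.

\subsection{Weak positivity}

A torsion-free sheaf $\cV$ on a smooth projective variety is {\bf weakly positive} if the following holds. For every ample divisor $A_0$ and every $j>0$ there is $k>0$ such that $(\Sym^{jk}\cV)^{**}\otimes\cO(kA_0)$ is generically generated by global sections. Every multiple of $k$ then works too. Nef vector bundles are weakly positive, and so are direct sums of weakly positive sheaves \cite{Vie95}. We need the following form of Viehweg's theorem, due to Dutta and Murayama.

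\begin{theorem}[\cite{DM19}]\label{thm_wp}
Let $g\colon \hat X\to B'$ be a fibration of smooth projective varieties, and let $(\hat X,\Gamma)$ be a log canonical pair. Let $m\geq1$ be an integer and $\hat L$ a Cartier divisor with $\hat L\sim_{\bQ}m(K_{\hat X/B'}+\Gamma)$. Then $g_*\cO(\hat L)$ is weakly positive.
\end{theorem}

\section{Differentiation on a projective bundle}\label{sec_diff}

Let $X'\supset U\to B'$ be as in Lemma~\ref{lem_base_change}, and let $\cV$ be a weakly positive sheaf of rank $R+1$ on $B'$. Removing a vertical subset of codimension at least two from $U$, we may assume that $\cV$ is locally free on $f'(U)$.

Let $S$ be the bundle of lines in $\cV$ over $f'(U)$, and let $\cO(-\zeta)$ be its tautological line bundle. Set
\[
Y=U\times_{B'}S,\qquad p\colon Y\to U,\qquad M=\dim Y=n+R.
\]
Then $Y$ is smooth, and $p_*\cO(k\zeta)=\Sym^k(f'^*\cV)^*$.

Fix an integer $b>0$, a Weil divisor $A$ on $X'$, and a $\bQ$-Cartier $\bQ$-divisor $Q$ such that $Q-A$ is $\bQ$-linearly equivalent to an effective divisor. Put $\Xi=p^*A+b\zeta$.

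\subsection{Counting sections}

\begin{lemma}\label{lem_count}
If sections of $\Xi$ on $Y$ define a generically finite map of degree at least $\delta$ onto its image, then
\[
\delta\leq\binom Mn b^R\vol(Q).
\]
\end{lemma}

\begin{proof}
Resolve the map on a smooth projective model dominating a compactification of $Y$, and let $H'$ be the pull-back of a hyperplane. Then $H'$ is nef and $H'^M\geq\delta$. Sections of $kH'$ give sections of $k\Xi$ on $Y$. Hence
\begin{equation}\label{eq_lower}
h^0(Y,k\Xi)\geq\delta\frac{k^M}{M!}+o(k^M).
\end{equation}

Choose an ample divisor $A_0$ on $B'$. Choose an ample Cartier divisor $A_1$ on $X'$ such that $A_1|_U-f'^*A_0$ has a nonzero section. Fix a rational number $\eta>0$. For sufficiently divisible $k$, the sheaf $(\Sym^{kb}\cV)^{**}\otimes\cO(k\eta A_0)$ is generically generated by global sections. Choose sections forming a basis at the generic point, pull back and dualize. We get an injection
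\[
\Sym^{kb}(f'^*\cV)^*\hookrightarrow\cO_U(k\eta A_1)^{\oplus\binom{kb+R}{R}}.
\]
As $X'\setminus U$ has codimension at least two, it follows that
\[
h^0(Y,k\Xi)\leq\binom{kb+R}{R}\,h^0\bigl(X',k(Q+\eta A_1)\bigr).
\]
Compare the leading terms with \eqref{eq_lower} and let $\eta\to0$.
\end{proof}

\subsection{Iterated derivatives}

Let $\tau$ be a nonzero section of $\Xi$. Let $\partial_1,\dots,\partial_r$ be rational vector fields and $u_1,\dots,u_s$ rational functions on $Y$. Assume that every $\tau\partial_i$ is a regular section of $T_Y(\Xi)$ and every $\tau u_j$ is a regular section of $\cO(\Xi)$.

Fix a dense open set $Y^\circ\subset\{\tau\neq0\}$. Two points of $Y^\circ$ have the same {\bf signature} if all the functions $\partial_{i_1}\cdots\partial_{i_k}u_j$, with $k\geq0$, take the same values at them.

\begin{proposition}\label{prop_signature}
Suppose that, for very general $y\in Y^\circ$, the set of points with the same signature as $y$ is at most countable and has at least $\delta$ elements. Then
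\[
\delta\leq\binom Mn(2M-1)^M\,b^R\vol(Q).
\]
\end{proposition}

\begin{proof}
Let $E_k\subset\bC(Y)$ be the field generated by the derivatives of order at most $k$. Put $E_{-1}=\bC$ and $E_\infty=\bigcup E_k$. Let $\Phi_k$ be the morphism from $Y^\circ$ to affine space given by those derivatives.

Being a subfield of $\bC(Y)$, the field $E_\infty$ is finitely generated, so it equals some $E_k$. Each iterated derivative is then a quotient of polynomials in the components of $\Phi_k$. None of the countably many denominators vanishes at a very general $y$. So the signature is constant on the fibre of $\Phi_k$ through $y$, and this fibre is finite. Thus $E_\infty$ has transcendence degree $M$.

Suppose that $E_{k+1}$ is algebraic over $E_k$. Then the $\partial_i$ preserve the algebraic closure of $E_k$ in $\bC(Y)$, which therefore contains $E_\infty$. So the transcendence degree of $E_k$ increases strictly until it reaches $M$. It follows that $\Phi_{M-1}$ is generically finite. Points with the same signature lie in the same fibre, so its degree is at least $\delta$.

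Locally write $\partial_i=v/\tau$ and $u=g/\tau^k$, with $v$ and $g$ regular. Then
\[
\partial_iu=\frac{\tau\,v(g)-k\,g\,v(\tau)}{\tau^{k+2}}.
\]
By induction, a derivative of order $k$ becomes regular after multiplication by $\tau^{2k+1}$. Hence $\Phi_{M-1}$ is defined by sections of $(2M-1)\Xi$, and Lemma~\ref{lem_count} applies.
\end{proof}

\section{A bound on the modular degree}

In the next theorem the pair $(\cF,\Delta)$ need not be log canonical.

\begin{theorem}\label{thm_main}
Fix integers $a\geq2$, $m\geq1$ and $N$. Let $(X,\Delta)\to B$ be a fibred pair of maximal variation, such that the coefficients of $\Delta$ are at least $1/a$ and $\Pic(W)$ is torsion-free. Suppose that there are a rational number $0<c\leq1$ and a Weil divisor $H$ on $X$ such that
\begin{enumerate}
\item $H|_W$ is very ample and $h^0(W,H|_W)=N$;
\item $H|_W\sim_{\bQ}m(K_W+cD)$, and $(W,cD)$ is log canonical.
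\end{enumerate}
Set $M=n+N^2-1$ and $b=a(r+1)+1$. Then
\[
\nu(\cF,\Delta)\leq\binom Mn(2M-1)^M\,b^{N^2-1}(a+bm)^n\,\vol(K_{\cF}+\Delta).
\]
\end{theorem}

The constant does not depend on $c$, and this is what allows the degree of $D$ to be unbounded.

\subsection{Outline of the proof of Theorem~\ref{thm_main}}

{\bf Step 1.} After a base change, we extend the spaces $H^0(W_t,H|_{W_t})$ to a weakly positive sheaf $V$.

{\bf Step 2.} On the bundle of frames of $V$ the leaves have tautological coordinates. Hypothesis (2) gives a logarithmic form with poles along $D$. We bound the poles of these data by a fixed multiple of $K_{\cF}+\Delta$ and $\zeta$.

{\bf Step 3.} Their signature determines the embedded pair $(W,D)$. We then apply Proposition~\ref{prop_signature}.

\subsection{Proof of Theorem~\ref{thm_main}}

By (2), there is a vertical $\bQ$-divisor $\Theta$ with $H+\Theta\sim_{\bQ}m(K_{\cF}+c\Delta)$. Apply Lemma~\ref{lem_base_change}, and set
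\[
K=\pi^*K_{\cF},\qquad\Delta'=\pi^*\Delta,\qquad L=\pi^*(H+\Theta).
\]
Then $L$ is integral, $K|_U\sim K_{U/B'}$, and
\begin{equation}\label{eq_L}
L\sim_{\bQ}m(K+c\Delta').
\end{equation}

\medskip
{\bf Step 1}. {\it The sheaf $V$.}

Let $\mu\colon\hat X\to X'$ be a log resolution of $(X',\Delta')$ on which the map to $B'$ is a morphism $g$. Choose an integral divisor $L_0$ with $\mu_*L_0=L$ which equals $\mu^*L$ on the generic fibre. This makes sense because $L$ is Cartier there.

Since $\mu_*K_{\hat X/B'}\sim K$, the relation \eqref{eq_L} lifts to
\[
L_0\sim_{\bQ}m(K_{\hat X/B'}+\Gamma_0),\qquad\mu_*\Gamma_0=c\Delta'.
\]
On a general fibre, $\Gamma_0$ is the boundary of the crepant pull-back of $(W,cD)$. So its horizontal coefficients are at most one.

For each $\mu$-exceptional prime divisor $E$, choose an integer $k_E$ so that
\[
\Gamma=\Gamma_0+\frac1m\sum k_EE
\]
has coefficients in $[0,1]$. We can take $k_E\geq0$ when $E$ is horizontal. Put $\hat L=L_0+\sum k_EE$ and $V=g_*\cO(\hat L)$.

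The sheaf $V$ is weakly positive by Theorem~\ref{thm_wp}. Its general fibre is $H^0(W,H|_W)$, so it has rank $N$. Shrink $U$ as in Section~\ref{sec_diff}. Evaluation gives a map $f'^*V\to\cO_U(L)$ outside codimension two, and hence on all of $U$.

\medskip
{\bf Step 2}. {\it Coordinates and a logarithmic form.}

We use the notation of Section~\ref{sec_diff} with $\cV=V^{\oplus N}$, and we omit $p^*$. All differentials are relative to the smooth morphism $Y\to S$, whose relative canonical divisor is $K$.

The tautological line and the evaluation map give sections $s_0,\dots,s_{N-1}$ of $\Lambda=L+\zeta$. Put $x_j=s_j/s_0$. For any indices $j_1,\dots,j_k$, the form $s_0^{k+1}dx_{j_1}\wedge\dots\wedge dx_{j_k}$ is regular, with values in $(k+1)\Lambda$. In particular
\[
J=s_0^{r+1}\,dx_1\wedge\dots\wedge dx_r\in H^0\bigl(Y,K+(r+1)\Lambda\bigr).
\]
This section is nonzero because $H|_W$ is very ample. Let $\partial_1,\dots,\partial_r$ be the relative vector fields dual to $dx_1,\dots,dx_r$. By Cramer's rule, each $J\partial_i$ is regular.

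Consider the $\bQ$-divisor
\begin{equation}\label{eq_Z}
Z=m\dv(J)-\bigl(m(r+1)+1\bigr)\dv(s_0)+mc\,\Delta'.
\end{equation}
By \eqref{eq_L} we have $Z\sim_{\bQ}m(K+c\Delta')-\Lambda\sim_{\bQ}-\zeta$. So for some $k>0$ there is a rational section $\phi$ of $\cO(-k\zeta)$ with divisor $kZ$.

Since $\zeta$ comes from $S$, the relative form $d\log\phi$ is well defined. It has at most simple poles, along the support of $Z$, however large $k$ is. Let $\sigma$ be the section defining $\Delta'_{\rm red}$. Then $Js_0\sigma\,d\log\phi$ is regular.

Take as functions $u_j$ the $x_j$ and the $\partial_i\log\phi$, and put
\[
\tau=J^as_0\sigma.
\]
As $a\geq2$, all the $\tau\partial_i$ and $\tau u_j$ are regular. The section $\tau$ belongs to $\Xi=A+b\zeta$, where $A=aK+bL+\Delta'_{\rm red}$. Let $Q=(a+bm)\pi^*(K_{\cF}+\Delta)$. Then
\[
Q-A\sim_{\bQ}(a\Delta'-\Delta'_{\rm red})+bm(1-c)\Delta'\geq0.
\]

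\medskip
{\bf Step 3}. {\it The signature.}

Shrink $B^\circ$ so that $B'\to B$ is finite \'etale over it, and so that all statements above about general fibres hold over it. Let $Y^\circ$ be the set of points over $B^\circ$ where $\tau\neq0$ and the $N$ tautological vectors form a basis of $V$. Such a point is a triple $(t',w,\iota)$, where
\begin{itemize}
\item $t'\in B'$ lies over some $t\in B^\circ$;
\item $\iota\colon W_t\to\bP^{N-1}$ is an embedding by the complete linear system of $H|_{W_t}$;
\item $w\in W_t\setminus D_t$ is a smooth point at which $s_0\neq0$ and $x_1,\dots,x_r$ are local coordinates.
\end{itemize}

\medskip
{\bf Claim}. {\it Two triples $(t_1',w_1,\iota_1)$ and $(t_2',w_2,\iota_2)$ have the same signature if and only if there is an isomorphism $\psi\colon(W_{t_1},D_{t_1})\to(W_{t_2},D_{t_2})$ with $\psi(w_1)=w_2$ and $\iota_2\circ\psi=\iota_1$.}

\begin{proof}[Proof of the Claim]
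Suppose that the signatures agree. Then $\iota_1(w_1)=\iota_2(w_2)$, and each $x_j$ has the same Taylor series in $x_1,\dots,x_r$ on both fibres. The two irreducible images in $\bP^{N-1}$ therefore coincide. This gives an isomorphism $\psi=\iota_2^{-1}\circ\iota_1$ with $\psi(w_1)=w_2$.

The Taylor series of $d\log\phi$ agree too. So $\psi$ identifies these two rational forms, and hence their residues. Thus it identifies the restrictions of $Z$. The first two terms of \eqref{eq_Z} depend only on the embedding, and $c>0$. Hence $\psi$ carries $D_{t_1}$ to $D_{t_2}$.

Conversely, such a $\psi$ identifies the $x_j$, the $\partial_i$ and the restrictions of $Z$. It therefore identifies the restrictions of $\phi$ up to a scalar, and the signatures agree.
\end{proof}

Fix a general triple $(t',w,\iota)$. There are $\nu=\nu(\cF,\Delta)$ isomorphisms $\psi$ from $(W_t,D_t)$ to fibres over $B^\circ$. Each preserves the class of $H$, by (2) and the absence of torsion in the Picard group. So each gives $e$ triples $(t_2',\psi(w),\iota\circ\psi^{-1})$ in $Y^\circ$, one for every point of $B'$ over the target fibre.

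By the Claim, exactly $e\nu$ points share the signature of $(t',w,\iota)$. Moreover,
\[
\vol(Q)=e\,(a+bm)^n\vol(K_{\cF}+\Delta).
\]
Proposition~\ref{prop_signature} gives the theorem after dividing by $e$. \qed

\section{Leaves in abelian varieties}

Here the Hodge bundle replaces the sheaf $V$ of the previous section.

\begin{theorem}\label{thm_abelian}
Let $X\to B$ be a fibred pair with $\Delta=0$, such that $\cF$ is log canonical and $K_{\cF}$ is big. Suppose that $W$ is smooth and is embedded by its Albanese map. Set $q=h^0(W,\Omega^1_W)$ and $M=n+q^2$. Then
\[
\#\Bir(X,\cF)\leq\nu(\cF)\leq\binom Mn(2M-1)^M\,r^{q^2}\,\vol(K_{\cF}).
\]
\end{theorem}

\begin{proof}
The manifold $W$ is of general type and contains no rational curve, so $K_W$ is ample. By Lemma~\ref{lem_variation} the family has maximal variation, and \eqref{eq_bir} gives the first inequality. Apply Lemma~\ref{lem_base_change} with $\Theta=0$.

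\medskip
{\bf Step 1}. {\it The Hodge bundle.}

Let $V$ be the canonical extension to $B'$ of the bundle with fibres $H^0(W_t,\Omega^1_{W_t})$. It is a nef vector bundle, by the Fujita--Kawamata semipositivity theorem for variations of Hodge structure with unipotent local monodromies \cite{Kaw81}. We claim that the rational evaluation map $f'^*V\dashrightarrow\Omega^1_{U/B'}$ is regular.

Suppose that a local section $\omega$ of $V$ has a pole along a vertical divisor $E\subset U$. Take a general point of $E$, and a general disc through its image, transverse to $f'(E)$, with coordinate $z$. Let $\beta$ be a Fubini--Study form on $X'$. Since $f'$ is smooth, integration near the chosen point gives
\[
\int_{W_z}i\,\omega\wedge\bar\omega\wedge\beta^{r-1}\geq c_0|z|^{-2}
\]
for some $c_0>0$ and all small $z\neq0$. Up to a constant, the left side is the square of the Hodge norm. By Schmid's estimates \cite{Sch73} it grows at most like a power of $|\log|z||$. This contradiction proves the claim.

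\medskip
{\bf Step 2}. {\it The functions.}

Take $\cV=\cO\oplus V^{\oplus q}$ in Section~\ref{sec_diff}, so that $R=q^2$. We obtain a section $s$ of $\zeta$ and sections $\omega_1,\dots,\omega_q$ of $\Omega^1_{Y/S}(\zeta)$. Put $\theta_j=\omega_j/s$, and let $\partial_1,\dots,\partial_r$ be dual to $\theta_1,\dots,\theta_r$. Set
\[
u_{ji}=\theta_j(\partial_i),\qquad
\tau=\omega_1\wedge\dots\wedge\omega_r\in H^0(Y,\pi^*K_{\cF}+r\zeta).
\]
Then $\tau\neq0$. By Cramer's rule, all the $\tau\partial_i$ and $\tau u_{ji}$ are regular. We take $A=Q=\pi^*K_{\cF}$ and $b=r$.

\medskip
{\bf Step 3}. {\it The signature.}

Shrink $B^\circ$ as before. Let $Y^\circ$ consist of the triples $(t',w,\theta)$ over $B^\circ$ such that $\theta$ is a basis of $H^0(W_t,\Omega^1_{W_t})$ and $\theta_1,\dots,\theta_r$ are independent at $w$.

Integration of $\theta$ from $w$ embeds $W_t$ in $\bC^q/\Pi$, where $\Pi$ is the period lattice. Its preimage $\widetilde W\subset\bC^q$ is a closed submanifold through the origin. It is connected, since $\pi_1(W_t)\to\Pi$ is surjective. Near the origin it is a graph $z_j=h_j(z_1,\dots,z_r)$, with $\partial h_j/\partial z_i=u_{ji}$. So the signature determines the germ of $\widetilde W$, and hence $\widetilde W$ itself.

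Let $T$ be the group of translations preserving $\widetilde W$. Then $T/\Pi$ acts faithfully on $W_t$, so it is finite, and $T$ is a finitely generated abelian group. The period lattice of any triple with the same signature is one of the countably many subgroups of $T$. That lattice and $\widetilde W$ determine the fibre, the point and the basis up to isomorphism. By maximal variation, at most countably many points have a given signature.

Isomorphic triples have the same signature, so a general signature is shared by at least $e\nu(\cF)$ points. Since $\vol(Q)=e\vol(K_{\cF})$, Proposition~\ref{prop_signature} completes the proof.
\end{proof}

\section{Applications}

\subsection{Fano leaves}

\begin{theorem}\label{thm_fano}
Fix $n$, $\epsilon>0$ and a DCC set $I\subset(0,1]\cap\bQ$. There is a constant $C=C(n,\epsilon,I)$ with the following property.

Let $(X,\Delta)\to B$ be a fibred pair of dimension $n$ with coefficients in $I$. Suppose that $W$ is an $\epsilon$-lc Fano variety and that $D\sim_{\bQ}-\alpha K_W$. Suppose either that the pair has maximal variation, or that $(\cF,\Delta)$ is log canonical and $K_{\cF}+\Delta$ is big. Then
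\[
\#\Bir(X,\cF,\Delta)\leq\nu(\cF,\Delta)\leq C\cdot\vol(K_{\cF}+\Delta).
\]
\end{theorem}

\begin{proof}
In both cases $K_W+D$ is big. So $\alpha>1$ and $K_W+D$ is ample. By Lemma~\ref{lem_variation}, the pair has maximal variation in both cases.

By Birkar's theorem \cite{Bir21}, the $\epsilon$-lc Fano varieties of dimension at most $n$ form a bounded family. So there is a fixed $\ell$ such that $H=-\ell K_{\cF}$ is very ample on $W$. Moreover, $N=h^0(W,H|_W)$ and $(H|_W)^r$ take finitely many values. We have
\[
\alpha=\frac{\ell\,D\cdot(H|_W)^{r-1}}{(H|_W)^r},
\]
and $D\cdot(H|_W)^{r-1}$ is a finite sum of elements of $I$. Hence $\alpha$ lies in a fixed DCC set. In particular, there is a fixed integer $m$ with $\alpha\geq1+\ell/m$.

Put $c=(1+\ell/m)/\alpha\leq1$. Then $m(K_W+cD)\sim_{\bQ}H|_W$, and $(W,cD)$ is log canonical. The Picard group of a klt Fano variety is torsion-free. Choose $a\geq2$ with $1/a\leq\min I$, and apply Theorem~\ref{thm_main} and \eqref{eq_bir}.
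\end{proof}

\begin{remark}
If $W=\bP^r$ and $\Delta$ is reduced, Birkar's theorem is not needed. Theorem~\ref{thm_main} applies with $a=2$, $m=r+1$ and $N=\binom{2r+1}{r}$.
\end{remark}

\subsection{Galois covers}

\begin{theorem}\label{thm_covers}
There is a constant $C=C(n)$ with the following property.

Let $X\to B$ be a fibred pair of dimension $n$ with $\Delta=0$, such that $\cF$ is canonical and $K_{\cF}$ is big. Let $h\colon X\dashrightarrow Z$ be a dominant map over $B$. Suppose that on general fibres it is a finite Galois morphism onto a Fano manifold of Picard number one. Let $G\subset\Bir(X,\cF)$ be the subgroup of maps which descend to $Z$. Then
\[
\max\{\deg h,\ \#G\}\leq C\cdot\vol(K_{\cF}).
\]
\end{theorem}

\begin{proof}
The map $h$ contracts finitely many divisors, all of them vertical. After modifying $Z$ away from its generic fibre, we may assume that $Z$ is smooth and projective and that $h$ contracts no divisor.

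Let $\mathcal G$ be the foliation induced by $Z\to B$. Put $\Gamma=\sum(1-1/e_P)P$, where $P$ runs over the horizontal branch divisors and $e_P$ is the ramification index. On a general fibre, $K_{W_t}=h^*(K_{Z_t}+\Gamma_t)$. Since $W_t$ is canonical of general type and $Z_t$ has Picard number one, the pair $(Z_t,\Gamma_t)$ is klt and both divisors are ample.

By Lemma~\ref{lem_variation}, the family $X\to B$ has maximal variation. A manifold has finitely many normal covers of given degree and branch locus. So $(Z,\Gamma)\to B$ has maximal variation as well.

Let $\bar h\colon\bar X\to Z$ be the normalization of $Z$ in $\bC(X)$. By \eqref{eq_RH}, the induced foliation has canonical divisor $\bar h^*(K_{\mathcal G}+\Gamma)$. Every prime divisor of $X$ appears on $\bar X$, so pluricanonical sections push forward to $X$. Theorem~\ref{thm_fano}, with $\epsilon=1$ and $I=\{1-1/k\mid k\geq2\}$, now gives
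\[
\vol(K_{\cF})\geq\deg h\cdot\vol(K_{\mathcal G}+\Gamma)
\geq\frac{\deg h\cdot\#\Bir(Z,\mathcal G,\Gamma)}{C}.
\]

An element of $G$ restricts to isomorphisms between general fibres of $X$, and these are compatible with the Galois groups. It therefore descends to an element of $\Bir(Z,\mathcal G,\Gamma)$. The kernel of this homomorphism has order at most $\deg h$, and the theorem follows.
\end{proof}

\begin{remark}
For hyperelliptic leaves, Theorem~\ref{thm_main} applies to $(Z,\Gamma)$ with $a=m=2$ and $N=3$. Thus, in every genus,
\[
\#\Bir(X,\cF)\leq\binom{n+8}{8}(2n+15)^{n+8}\,5^8\,12^n\,\vol(K_{\cF}).
\]
\end{remark}

\end{document}
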